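\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\T}{\mathsf T}
\newcommand{\X}{\mathsf X}
\newcommand{\Y}{\mathsf Y}
\newcommand{\Z}{\mathsf Z}
\newcommand{\U}{\mathsf U}
\newcommand{\A}{\mathsf A}
\newcommand{\B}{\mathsf B}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[A short proof of the J\o rgensen--Kato theorems]{A short proof of the J\o rgensen--Kato theorems on subcategories of extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J\o rgensen and Kato proved that, for triangulated subcategories $\X,\Y$ of $\T$, the subcategory of extensions $\X*\Y$ is triangulated if and only if there are no nonzero morphisms from $\X$ to $\Y$ in $\T/(\X\cap\Y)$. We obtain both implications at once from a statement about a single morphism, whose proof compares two triangles. We then obtain their stable t-structures, recollements and triangles of recollements from one computation with a fraction, with no induction and no $3\times3$ lemma.
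\end{abstract}

\maketitle

\section{The theorems, earlier proofs, and what is new}

Let $\T$ be a triangulated category with suspension $\Sigma$. Subcategories are full and closed under isomorphisms, and ``triangle'' means distinguished triangle. A triangulated subcategory need not be \emph{thick}, that is, closed under direct summands.

The subcategory $\X*\Y$ consists of the objects $e$ admitting a triangle $x\to e\to y\to\Sigma x$ with $x\in\X$ and $y\in\Y$. A \emph{stable t-structure} is a pair $(\X,\Y)$ with $\Sigma\X=\X$, $\Sigma\Y=\Y$, $\Hom(\X,\Y)=0$ and $\X*\Y=\T$. Angle brackets denote the generated triangulated subcategory, and $Q\X$ denotes the essential image of $\X$ under a functor $Q$.

The central result of J\o rgensen and Kato \cite{JK} is the following.

\begin{thmA}
Let $\X,\Y\subseteq\T$ be triangulated subcategories and let $P\colon\T\to\T/(\X\cap\Y)$ be the quotient functor. Then $\X*\Y$ is triangulated if and only if $\Hom(P\X,P\Y)=0$.
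\end{thmA}

Their other two main theorems are as follows.

\begin{thmB}
Let $\X,\Y,\Z\subseteq\T$ be triangulated subcategories. In each case below, let $Q\colon\T\to\T/\U$ be the quotient functor.
\begin{enumerate}
\item If $\X*\Y=\T$ and $\U=\X\cap\Y$, then $(Q\X,Q\Y)$ is a stable t-structure.
\item If $\X*\Y=\Y*\Z=\T$ and $\U=\langle\X\cap\Y,\Y\cap\Z\rangle$, then $(Q\X,Q\Y)$ and $(Q\Y,Q\Z)$ are stable t-structures.
\item If $\X*\Y=\Y*\Z=\Z*\X=\T$ and $\U=\langle\X\cap\Y,\Y\cap\Z,\Z\cap\X\rangle$, then $(Q\X,Q\Y)$, $(Q\Y,Q\Z)$ and $(Q\Z,Q\X)$ are stable t-structures.
\end{enumerate}
\end{thmB}

\begin{thmC}
Let $\U\subseteq\T$ be thick and let $Q\colon\T\to\T/\U$ be the quotient functor. Then $(\X,\Y)\mapsto(Q\X,Q\Y)$ is a bijection from the pairs of thick subcategories with $\X\cap\Y=\U$ and $\X*\Y=\T$ to the stable t-structures in $\T/\U$.
\end{thmC}

\subsection*{Earlier proofs}
The simplest earlier proofs of the full statements that I know are those of \cite{JK}.

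Theorem A is proved there through an intermediate condition: every morphism from $\X$ to $\Y$ factors through an object of $\X\cap\Y$. One octahedral diagram constructs such factorizations from the inclusion $\Y*\X\subseteq\X*\Y$. A second recovers the inclusion from the factorizations. The link with the quotient is then taken from Verdier's results on right localizing subcategories \cite[II.2.3.3, II.2.3.5]{V}, which involve the further quotient $\T/\X$.

Theorem B rests on a modular law \cite[Lemma 2.2]{JK}. That law is proved by a simultaneous induction on two statements about iterated extensions, using the $3\times3$ lemma twice and another octahedral diagram. The three cases are then treated in turn, the last two by enlarging the subcategories. Bijectivity in Theorem C uses Verdier's correspondence for subcategories of a quotient, the compatibility of $Q$ with $\cap$ and $*$, and Theorem A.

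There is related work on parts of the picture. Iyama, Kato and Miyachi \cite[Proposition 1.5]{IKM} determine when a pair that is already a stable t-structure descends to a quotient. Krause \cite[Lemma 3.1]{K} characterizes the factorization condition, for thick subcategories of an essentially small category, by means of cohomological functors. Zhou and Zimmermann \cite{ZZ} quote Theorem B(1) and deduce from it a splitting of $\T/\U$ when also $\Y*\X=\T$.

\subsection*{What is new}
The theorems are J\o rgensen and Kato's. The contribution of this note is a simpler proof of them, in the same generality.

\begin{itemize}
\item For Theorem A, we observe that the morphisms exhibiting $Pf=0$ lift exactly to the morphisms exhibiting the fibre of $f$ as an object of $\X*\Y$ (Lemma \ref{key}). This one equivalence replaces both octahedral constructions, the factorization condition and Verdier's two propositions. It uses the octahedral axiom once, and only for the existence of a triangle of cones.
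\item For Theorem B, a direct vanishing argument (Proposition \ref{vanish}) treats all three cases together. The modular law, its induction and the enlarged subcategories are not needed.
\item For Theorem C, bijectivity is checked directly by lifting one morphism.
\end{itemize}

Two ideas are retained from \cite{JK}. One is the formal equivalence between ``$\X*\Y$ is triangulated'' and $\Y*\X\subseteq\X*\Y$. The other is that these conditions survive shrinking $\X$ while keeping $\X\cap\Y$ fixed, which is noted in \cite[Remark 1.3]{JK} but not used there to prove Theorem B. Both are proved below.

\section{Standard facts}

Besides rotation of triangles and the long exact Hom sequences, we use the octahedral axiom in the following form.
\begin{itemize}
\item[(O)] For composable morphisms $g$ and $p$ there is a triangle
\[
\cone(g)\to\cone(pg)\to\cone(p)\to\Sigma\cone(g).
\]
\end{itemize}
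We also use its standard consequence that $*$ is associative \cite[Lemme 1.3.10]{BBD}.

About Verdier quotients we need only the basic properties of the construction \cite[\S2.1]{N}. Let $\U\subseteq\T$ be any triangulated subcategory, thick or not. The functor $Q\colon\T\to\T/\U$ is exact and is the identity on objects, and the following hold.
\begin{itemize}
\item[(Q1)] If $\cone(s)\in\U$, then $Qs$ is invertible. Every morphism of $\T/\U$ can be written as $Qf\,(Qs)^{-1}$, and also as $(Qs')^{-1}Qf'$, with $\cone(s),\cone(s')\in\U$.
\item[(Q2)] $Qf=0$ if and only if $fs=0$ for some $s$ with $\cone(s)\in\U$.
\item[(Q3)] Every exact functor vanishing on $\U$ factors through $Q$. If $\U$ is thick, then $Qt\cong0$ if and only if $t\in\U$.
\end{itemize}
Property (Q3) is not needed for Theorems A and B.

\section{Proof of Theorem A}

Let $\X$, $\Y$ and $P$ be as in Theorem A.

\begin{lemma}\label{key}
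Let $e\xrightarrow{p}x\xrightarrow{f}y\to\Sigma e$ be a triangle with $x\in\X$ and $y\in\Y$. Then $Pf=0$ if and only if $e\in\X*\Y$.
\end{lemma}

\begin{proof}
Any morphism $g\colon a\to e$ gives two triangles,
\[
a\to x\to\cone(pg)\to\Sigma a,
\qquad
\cone(g)\to\cone(pg)\to y\to\Sigma\cone(g),
\]
the second by (O). Since $x\in\X$ and $y\in\Y$, they show that
\[
\cone(pg)\in\X\cap\Y
\quad\Longleftrightarrow\quad
a\in\X\ \text{ and }\ \cone(g)\in\Y.
\]
The morphisms of the form $pg$ are exactly the morphisms $s$ with $fs=0$. So, by (Q2), some $g$ satisfies the left side if and only if $Pf=0$. By definition, some $g$ satisfies the right side if and only if $e\in\X*\Y$.
\end{proof}

\begin{proof}[Proof of Theorem A]
For $x\in\X$ and $y\in\Y$, every morphism $Px\to Py$ is a fraction $Pf\,(Ps)^{-1}$, where $x\xleftarrow{s}x'\xrightarrow{f}y$ and $\cone(s)\in\X\cap\Y$. In particular $x'\in\X$. Hence $\Hom(P\X,P\Y)=0$ if and only if $P$ kills every morphism $f$ from an object of $\X$ to an object of $\Y$. By rotation, the fibres $e$ of these morphisms are exactly the objects of $\Y*\X$. Lemma \ref{key} therefore gives
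\[
\Hom(P\X,P\Y)=0\quad\Longleftrightarrow\quad\Y*\X\subseteq\X*\Y.
\]
The subcategory $\X*\Y$ contains $\X$ and $\Y$, so this inclusion holds if $\X*\Y$ is triangulated. Conversely, the inclusion gives
\[
\X*\Y*\X*\Y\ \subseteq\ \X*\X*\Y*\Y\ =\ \X*\Y.
\]
Thus $\X*\Y$ is closed under extensions. It is also closed under $\Sigma^{\pm1}$, so it is triangulated.
\end{proof}

\section{Proof of Theorem B}

\begin{proposition}\label{vanish}
Let $\X,\Y,\U\subseteq\T$ be triangulated subcategories such that $\X*\Y$ is triangulated. Suppose that $\U$ contains $\X\cap\Y$ and is generated by objects each of which lies in $\X$ or in $\Y$. Then $Q\colon\T\to\T/\U$ satisfies $\Hom(Q\X,Q\Y)=0$.
\end{proposition}

\begin{proof}
Theorem A gives $\Hom(P\X,P\Y)=0$ in $\T/(\X\cap\Y)$. Put $\X'=\X\cap\U$. Since $\X'\subseteq\X$ and $\X'\cap\Y=\X\cap\Y$, Theorem A applied to $(\X',\Y)$ shows that $\X'*\Y$ is triangulated. It contains $\X'$ and $\Y$, hence the generators of $\U$, hence $\U$.

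Let $x\in\X$ and $y\in\Y$. Write a morphism $Qx\to Qy$ as $(Qs)^{-1}Qf$, where
\[
x\xrightarrow{\ f\ }t\xleftarrow{\ s\ }y,\qquad\cone(s)\in\U.
\]
Both $y$ and $\cone(s)$ lie in $\X'*\Y$, so $t$ does too. Thus there is a morphism $r\colon t\to y'$ with $y'\in\Y$ and $\cone(r)\in\X'\subseteq\U$. The composite $rf$ goes from $\X$ to $\Y$, so $P(rf)=0$. Since $\X\cap\Y\subseteq\U$, (Q2) gives $Q(rf)=0$. But $Qr$ is invertible, so $Qf=0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $(Q\A,Q\B)$ be any of the pairs listed in any of the three cases. Then $\A\cap\B$ is one of the intersections generating $\U$. Each of these intersections lies in $\A$ or in $\B$, because any two pairs chosen from the three letters $\X,\Y,\Z$ share a letter. Proposition \ref{vanish} gives $\Hom(Q\A,Q\B)=0$. Both $Q\A$ and $Q\B$ are closed under $\Sigma^{\pm1}$, and applying $Q$ to $\A*\B=\T$ gives $Q\A*Q\B=\T/\U$.
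\end{proof}

\begin{remark}
When $\X*\Y=\T$ and $\U$ is thick, the hypotheses on $\U$ in Proposition \ref{vanish} are also necessary. Indeed, $\Hom(Q\X,Q\Y)=0$ forces $Q\X\cap Q\Y=0$, so $\X\cap\Y\subseteq\U$. For $u\in\U$, choose a triangle $x\to u\to y\to\Sigma x$ with $x\in\X$ and $y\in\Y$. Then $Qy\cong\Sigma Qx$ lies in $Q\X\cap Q\Y$, so $x,y\in\U$. Hence $\U=(\X\cap\U)*(\Y\cap\U)$. For $\X\cap\Y=0$ this recovers the descent criterion of \cite[Proposition 1.5]{IKM}.
\end{remark}

\section{Proof of Theorem C}

The map is well defined by Theorem B(1).

\emph{Injectivity.} Let $\X\supseteq\U$ be thick. By (Q3), the functor $\T\to\T/\X$ factors through $Q$ and has kernel $\X$. So $Qt\in Q\X$ implies $t\in\X$, and $\X=Q^{-1}(Q\X)$ is determined by $Q\X$. The same applies to $\Y$.

\emph{Surjectivity.} Let $(\A,\B)$ be a stable t-structure in $\T/\U$. We recall why $\A$ and $\B$ are thick. Suppose $\Hom(c,\B)=0$, and take a triangle $a\to c\to b\to\Sigma a$ with $a\in\A$ and $b\in\B$. Applying $\Hom(-,b)$ gives $\Hom(b,b)=0$, so $c\cong a$. Thus $\A=\{c:\Hom(c,\B)=0\}$, which is thick. The argument for $\B$ is dual.

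Consequently $\X=Q^{-1}\A$ and $\Y=Q^{-1}\B$ are thick, and $(Q\X,Q\Y)=(\A,\B)$. Since $\A\cap\B=0$, (Q3) gives $\X\cap\Y=\U$. Given $t\in\T$, choose a triangle $a\to Qt\to b\to\Sigma a$ with $a\in\A$ and $b\in\B$. Write its first morphism as $Qg\,(Qs)^{-1}$, with $g\colon x\to t$. Then $Qx\cong a$ and $Q\cone(g)\cong b$, so $x\in\X$ and $\cone(g)\in\Y$. Hence $\X*\Y=\T$. \qed

\end{document}
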